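\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\para}{\par\medskip\refstepcounter{Theorem}\noindent
  \textbf{\theTheorem.}\ }

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pj}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\cong}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{td}

\title{A short proof that derived equivalent Calabi-Yau threefolds
need not be birational}
\author{Claude}
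\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that there are simply connected Calabi-Yau
threefolds which are derived equivalent, have isomorphic
$\Z[1/2]$-Hodge structures, and are not birational.  The equivalence is
checked by hand, using one Koszul complex on $\Gr(2,5)$ and one
determinant.
\end{abstract}

\section*{Introduction}

\para
Throughout, a Calabi-Yau threefold is a smooth, simply connected,
complex projective threefold with trivial canonical class, and $\D$
denotes the bounded derived category of coherent sheaves.  Our goal is a
direct proof of the following statement.

\begin{Theorem}
\label{thm:main}
There are two Calabi-Yau threefolds $X'$ and $X''$ such that
\begin{enumerate}
\item $\D(X')\iso\D(X'')$;
\item $X'$ is not birational to $X''$;
\item the $\Z[1/2]$-Hodge structures of $X'$ and $X''$ are isomorphic.
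\end{enumerate}
\end{Theorem}

\para
The main theorem of C\u ald\u araru's paper~\cite{Cal} reaches this
conclusion under a hypothesis.  He assumes that some Calabi-Yau
threefold $X$ of Picard number two has a non-isotrivial genus one
fibration, with at worst isolated non-reduced fibers, whose fiber degree
$n$ satisfies $|(\Z/n)^\times/\{\pm1\}|\geq 3$.  His proof uses relative
moduli spaces of sheaves on $X$, the theorem of
Bridgeland-Maciocia~\cite{BriMac}, Ogg-Shafarevich theory and flops.
Since his conclusion does not mention $X$, Theorem~\ref{thm:main}
contains his theorem.  We use neither $X$ nor its moduli spaces.

\para
The hypothesis was first removed by Borisov-C\u ald\u
araru~\cite{BorCal} and Kuznetsov~\cite{KuzGr}, by means of the
Pfaffian-Grassmannian pair, and many other pairs have been found since.
The shortest earlier proof that we know of is Kuznetsov's~\cite{KuzG2},
for the pair of Ito-Miura-Okawa-Ueda~\cite{IMOU}.  It applies Orlov's
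blow-up formula in two ways to a divisor in the flag variety of $G_2$.
It then takes known exceptional collections on the two
$G_2$-Grassmannians and connects them by ten rounds of mutations.

\para
The proof below needs no semiorthogonal decompositions, mutations,
moduli spaces or flops.  Our threefolds are fibered over $\pj^2$ in
curves which are linear sections of $\Gr(2,5)$, and the Fourier-Mukai
kernel is the cokernel of a tautological $2\times2$ matrix.  It is thus
a family of quotients $P_z$ of one rank two bundle $E$.  The key point
is that
\[ \Hom(E,P_z)=\C \]
on every fiber, however singular.  This determines all homomorphisms
between the sheaves $P_z$.  On a Calabi-Yau threefold the remaining
$\Ext$ groups are controlled by a determinant, which could vanish only
in codimension two, and therefore does not vanish.  From the theory of
derived categories we quote only the textbook results~(\ref{par:crit})
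and~(\ref{par:coh}).

\para
{\bf Attributions.}  What we contribute is the short argument; the
objects in it are known.  The threefolds are the pair $X_1$, $Y_1$ of
Inoue~\cite{Ino}, who attributes the first of them to Galkin.  Inoue
deduces their derived equivalence from the theory of categorical
joins~\cite{KuzPer}.  He also proves that they are not birational, and
the statement of Proposition~\ref{prop:unique} is his.  Related pairs
are studied in~\cite{KSS} and~\cite{Mor}.  The kernel is the one in
Kuznetsov's homological projective duality for
$\Gr(2,5)$~\cite{KuzHyp}, a theory which also covers families of linear
sections; see Shinder-Zhang~\cite{ShiZha} for its description on smooth
fibers.  The codimension two argument is an elementary case of an idea
of Bridgeland-Maciocia~\cite[Section 6]{BriMac}, and
Section~\ref{sec:hodge} shortens a computation from~\cite{Cal}.  We do
not assume any result of these papers.

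\para
Section~\ref{sec:prelim} lists the standard results we need and
constructs $X'$ and $X''$.  The three parts of Theorem~\ref{thm:main}
are proved, in order, in Sections~\ref{sec:equiv}, \ref{sec:bir}
and~\ref{sec:hodge}.

\section{Preliminaries}
\label{sec:prelim}

In this section we state three standard theorems, compute some
cohomology on $\Gr(2,5)$, and define the two threefolds.

\para
\label{par:crit}
Let $X$ and $Y$ be Calabi-Yau threefolds, and let $P$ be a coherent
sheaf on $X\times Y$, flat over $Y$.  Write $P_z$ for its restriction to
$X\times\{z\}$.  Suppose that $\Hom(P_z,P_z)=\C$ for all $z\in Y$, and
that $\Ext^i(P_{z'},P_z)=0$ for all $i$ whenever $z'\neq z$.  Then the
integral transform $\D(Y)\ra\D(X)$ with kernel $P$ is an equivalence.
This is the criterion of Bondal-Orlov and
Bridgeland~\cite[Theorem 1.1]{Bri}.

\para
\label{par:coh}
If $P$ is the kernel of an equivalence, then the correspondence
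$v(P)=\ch(P)\sqrt{\Td(X\times Y)}$ induces an isomorphism
$\phi:H^*(Y,\Q)\ra H^*(X,\Q)$.  It preserves each sum
$\bigoplus_{p-q=i}H^{p,q}$.  It also preserves the Mukai pairing, which
on $H^3$ is a fixed non-zero multiple of the intersection form.
See~\cite[Propositions 5.33, 5.39, 5.44]{Huy}.

\para
\label{par:lef}
Let $N$ be a smooth, connected, locally closed subvariety of a
projective space, and let $N'$ be a general linear section of $N$ of
dimension at least three.  Then $N'$ is smooth and connected, and
$\pi_i(N')\iso\pi_i(N)$ for $i=1,2$.  These are the theorems of Bertini
and Lefschetz; see~\cite[Part II, Section 1.2]{GorMac}.

\para
Let $V=\C^5$, and consider the Grassmannians
\[ G=\Gr(2,V)\subset\pj(\wedge^2V),\qquad
   G^*=\Gr(2,V^*)\subset\pj(\wedge^2V^*). \]
Each is a sixfold of degree five in $\pj^9$, with $\pi_1=0$, $\pi_2=\Z$
and canonical class $-5H$, where $H$ is the hyperplane class.  Let $E$
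be the dual of the tautological subbundle on $G$.  Then $H^0(E)=V^*$ and
$\det E=\cO(1)$, so that
\begin{equation}
\label{eq:dual}
E^*=E(-1),\qquad E^*\otimes E=\cO\oplus (S^2E)(-1).
\end{equation}
We call a sheaf {\em acyclic} if all its cohomology, including $H^0$,
vanishes.

\begin{Lemma}
\label{lem:van}
The bundle $(S^mE)(-k)$ is acyclic for $0\leq m\leq2$ and
$1\leq k\leq m+4$.
\end{Lemma}

\begin{proof}
This bundle is the derived push-forward of $\cO(m,-k)$ from the flag
variety $\{\ell\subset U\}\subset\pj(V)\times G$.  The flag variety is a
$\pj^3$-bundle over $\pj(V)$, and $\cO(m,-k)$ has degree $-k$ on the
fibers.  This proves the claim for $k=1,2,3$.  Serre duality on $G$
exchanges $k$ with $m+5-k$, which gives the remaining values.
\end{proof}

\para
\label{par:def}
Let $\Sigma=\pj^2\times\pj^2\subset\pj(\C^3\otimes\C^3)$ be the Segre
variety, and choose general linear maps
\[ \alpha:\wedge^2V\ra\C^8,\qquad \beta:\C^3\otimes\C^3\ra\C^8. \]
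Both are surjective, the line $\pj(\ker\alpha)$ misses $G$, and the
point $\pj(\ker\beta)$ misses $\Sigma$.  For every $p\in\pj^2$ the map
$\beta$ is therefore injective on $p\otimes\C^3$, and
\[ B_p=\alpha^{-1}\bigl(\beta(p\otimes\C^3)\bigr)\subset\wedge^2V \]
has dimension five.  So does its annihilator
$B_p^\perp\subset\wedge^2V^*$.  Let
\[ J=\{[x:t]\mid x\neq0,\ t\neq0,\ [x]\in G,\ [t]\in\Sigma\}
   \subset\pj\bigl(\wedge^2V\oplus(\C^3\otimes\C^3)\bigr), \]
and define
\begin{align*}
X'&=\{[x:t]\in J\mid\alpha(x)=\beta(t)\},\\
X''&=\{(p,W)\in\pj^2\times G^*\mid\wedge^2W\subset B_p^\perp\}.
\end{align*}
The closure of $J$ is $J\cup G\cup\Sigma$, and the linear space
$\alpha(x)=\beta(t)$ misses $G$ and $\Sigma$.  Thus $X'$ is projective.

Map $X'$ to $\pj^2$ through the first factor of $\Sigma$.  On the fiber
over $p$, the equation $\alpha(x)=\beta(t)$ says that $x\in B_p$ and
expresses $t\in p\otimes\C^3$ as a linear function of $x$, which is
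non-zero when $[x]\in G$.  Hence the scheme-theoretic fibers of
$X'\ra\pj^2$ and $X''\ra\pj^2$ are, respectively,
\[ C_p=G\cap\pj(B_p)\qquad\mbox{and}\qquad G^*\cap\pj(B_p^\perp). \]

\begin{Proposition}
\label{prop:cy}
Both $X'$ and $X''$ are Calabi-Yau threefolds with $H_2\iso\Z^2$.  Every
fiber of their maps to $\pj^2$ has dimension one.
\end{Proposition}

\begin{proof}
Let $h_1$, $h_2$ be the hyperplane classes of the factors of $\Sigma$.
The elevenfold $J$ is a principal $\C^*$-bundle over $G\times\Sigma$,
with Chern class $H-h_1-h_2$.  This class is primitive, so the homotopy
sequence gives $\pi_1(J)=0$ and $\pi_2(J)=\Z^2$.  The hyperplane class
of $J$ is $H=h_1+h_2$, and
\[ K_J=-5H-3h_1-3h_2=-8H. \]
Now $X'$ is cut out of $J$ by eight general hyperplanes.  The first
claim for $X'$ follows from~(\ref{par:lef}), adjunction and the Hurewicz
theorem.

The forms $\xi\circ\alpha$, with $\xi\in(\C^8)^*$, make up a general
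$\pj^7$ in $\pj(\wedge^2V^*)$.  So $F=G^*\cap\pj^7$ is a smooth fourfold
with $\pi_1=0$, $\pi_2=\Z$ and $K_F=-3H$.  In $\pj^2\times F$ the
equations of $X''$ are $\xi(\beta(p\otimes e_j))=0$, where $e_1,e_2,e_3$
is a basis of $\C^3$.  These are three general equations of bidegree
$(1,1)$, and the first claim for $X''$ follows in the same way.

Each fiber is the intersection of a sixfold with a $\pj^4$ in $\pj^9$,
so it has dimension at least one.  On either threefold, let $h$ be the
pull-back of a line and let $L$ be ample.  Then $h^3=0$ and $h^2L>0$, so
$h$ and $L$ form a basis of $H^2(-,\Q)$.  A surface $S\equiv ah+bL$
inside a fiber would satisfy $Sh^2=ShL=0$.  This forces first $b=0$ and
then $a=0$, which is absurd.
\end{proof}

\section{A proof of derived equivalence}
\label{sec:equiv}

In this section we write down a sheaf on $X'\times X''$ and check that
it satisfies the conditions of~(\ref{par:crit}).

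\para
Let $\mathcal W$ be the tautological subbundle on $G^*$.  Pull $\mathcal
W$ and $E$ back to $X'\times_{\pj^2}X''$, and let $P$ be the cokernel of
the composition
\[ \mathcal W\ra V^*\otimes\cO\ra E, \]
extended by zero to $X'\times X''$.  Cokernels commute with restriction.
So for a point $z=(p,W)$ of $X''$ we have
\[ P_z=M_W|_{C_p},\qquad\mbox{where}\qquad
   M_W=\coker(W\otimes\cO_G\ra E). \]
We may regard $P_z$ as a sheaf on $C_p$, on $X'$, or on $G$.

\begin{Proposition}
\label{prop:key}
The sheaf $P$ is flat over $X''$.  For every $z=(p,W)$, the quotient map
$E\ra P_z$ induces isomorphisms
\[ V^*/W\iso H^0(P_z),\qquad \C\iso\Hom_G(E,P_z). \]
\end{Proposition}

\begin{proof}
Write $M=M_W$.  The determinant of $W\otimes\cO_G\ra E$ is a linear form
$y_0$ spanning $\wedge^2W\subset H^0(\cO_G(1))$.  It is not zero, so the
sequence
\begin{equation}
\label{eq:M}
0\ra W\otimes\cO_G\ra E\ra M\ra0
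\end{equation}
is exact.  Thus $M$ is annihilated by $y_0$ and has projective dimension
one, so it is Cohen-Macaulay of dimension five.

By the definition of $X''$ we can complete $y_0$ to a basis
$y_0,\ldots,y_4$ of $B_p^\perp$.  The forms $y_1,\ldots,y_4$ cut the
support of $M$ down to $C_p$, which has dimension one.  They are
therefore an $M$-regular sequence at each point of $C_p$, and the Koszul
complex
\begin{equation}
\label{eq:koszul}
0\ra M(-4)\ra M(-3)^{\oplus4}\ra M(-2)^{\oplus6}\ra M(-1)^{\oplus4}
\ra M\ra P_z\ra0
\end{equation}
is exact.  By~(\ref{eq:M}) and~(\ref{eq:koszul}), the Hilbert polynomial
of $P_z$ with respect to the ample class $H$ on $X'$ does not depend on
$z$.  Since $X''$ is reduced, $P$ is flat over it.

Lemma~\ref{lem:van}, together with~(\ref{eq:dual}) and~(\ref{eq:M}),
shows that $M(-k)$ and $E^*\otimes M(-k)$ are acyclic for
$1\leq k\leq4$.  Hence~(\ref{eq:koszul}) gives
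\[ H^0(P_z)=H^0(M),\qquad H^0(E^*\otimes P_z)=H^0(E^*\otimes M). \]
Now apply~(\ref{eq:M}) once more.  The first space is $V^*/W$, because
$H^1(\cO_G)=0$.  The second is $H^0(E^*\otimes E)=\C$, because $E(-1)$
and $(S^2E)(-1)$ are acyclic.
\end{proof}

\begin{Theorem}
\label{thm:equiv}
The integral transform with kernel $P$ is an equivalence
$\D(X'')\iso\D(X')$.
\end{Theorem}

\begin{proof}
Let $z=(p,W)$ and $z'=(p',W')$ be points of $X''$.  If $p\neq p'$, then
$P_z$ and $P_{z'}$ have disjoint supports in $X'$, and all the $\Ext$
groups between them vanish.  If $p=p'$, then
Proposition~\ref{prop:key} gives
\[ \Hom_{X'}(P_{z'},P_z)=\Hom_G(M_{W'},P_z)
   =\ker\bigl(\C\ra\Hom(W',V^*/W)\bigr), \]
where $1$ is sent to the natural map $W'\ra V^*/W$.  This kernel is $\C$
if $W'=W$, and zero otherwise.  Thus $\Hom_{X'}(P_z,P_z)=\C$.  For
$z'\neq z$ there are no non-zero homomorphisms in either direction, so
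Serre duality on $X'$ shows that
\begin{equation}
\label{eq:two}
\Ext^i_{X'}(P_{z'},P_z)=0\qquad\mbox{for }i\neq1,2.
\end{equation}

Let $T$ be the complement of the diagonal in $X''\times X''$, and let
$P_1$, $P_2$ be the two pull-backs of $P$ to $X'\times T$.  By flatness
and base change, the derived fiber at $(z',z)$ of the perfect complex
\[ \R\pi_{T,*}\,\R\mathcal{H}om(P_1,P_2) \]
computes $\Ext^*_{X'}(P_{z'},P_z)$.  Take a minimal free resolution of
this complex at a point of $T$.  By~(\ref{eq:two}), it represents the
complex near that point by a single matrix
\[ d:\cO^{\oplus a}\ra\cO^{\oplus b}, \]
placed in degrees one and two.  This matrix is invertible wherever
$p\neq p'$.  So $a=b$, and the zeros of $\det d$ lie in
$X''\times_{\pj^2}X''$, which has codimension two by
Proposition~\ref{prop:cy}.  But the zero locus of one function is either
empty or of codimension at most one.  Hence $d$ is invertible
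everywhere, and all the groups $\Ext^i_{X'}(P_{z'},P_z)$ vanish for
$z'\neq z$.  The theorem now follows from~(\ref{par:crit}).
\end{proof}

\section{A proof of non-birationality}
\label{sec:bir}

In this section we show that $X'$ has no other Calabi-Yau model, and
then tell it apart from $X''$ by the cubic form on $H^2$.

\begin{Proposition}
\label{prop:unique}
A Calabi-Yau threefold $Y$ which is birational to $X'$ is isomorphic to
$X'$.
\end{Proposition}

\begin{proof}
The classes $h_1$, $h_2$ on $X'$ are nef, their sum is $H$, and
$h_1^3=h_2^3=0$.  We have $h_1^2h_2=h_1^2H=\deg C_p=5$.  Exchanging the
factors of $\Sigma$ gives $h_1h_2^2=5$.  Thus $h_1$, $h_2$ form a basis
of $H^2(X',\Q)$.  An effective divisor $D\equiv ah_1+bh_2$ satisfies
$5a=Dh_2^2\geq0$ and $5b=Dh_1^2\geq0$.  So every effective divisor on
$X'$ is nef.

Resolve a birational map $X'\dashrightarrow Y$ by a smooth projective
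variety.  The exceptional divisors of either projection are exactly the
divisors along which the holomorphic $3$-form vanishes.  The map is
therefore an isomorphism in codimension one, and it identifies the line
bundles on $X'$ and $Y$, together with their sections.

Let $L$ be ample on $Y$.  For large $m$ the class $mL-H$ is effective on
$Y$, hence effective on $X'$, hence nef on $X'$.  So $L$ is ample on
$X'$ as well, and both threefolds are $\Proj\bigoplus_k H^0(kL)$.
\end{proof}

\begin{Theorem}
\label{thm:bir}
The threefolds $X'$ and $X''$ are not birational.
\end{Theorem}

\begin{proof}
Let $h$ be the hyperplane class of $\pj^2$.  The class of $X''$ in
$\pj^2\times G^*$ is $H^2(h+H)^3$, and $h^2H^6=5$.  On $X''$ this gives
$h^3=0$, $h^2H=5$ and $hH^2=H^3=15$.  So $h$, $H$ form a basis of
$H^2(X'',\Q)$, and
\[ (ah+bH)^3=15\,b\,(a^2+3ab+b^2). \]
The quadratic factor has discriminant $5$, which is not a square.  Hence
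the only classes of cube zero in $H^2(X'',\Q)$ are the multiples of $h$.
On $X'$ there are two independent such classes, $h_1$ and $h_2$.  Thus
$X'\not\iso X''$, and Proposition~\ref{prop:unique} applies.
\end{proof}

\section{An isomorphism of Hodge structures}
\label{sec:hodge}

In this section we compare the cohomology of the two threefolds.
Together with Theorems~\ref{thm:equiv} and~\ref{thm:bir}, the next
statement completes the proof of Theorem~\ref{thm:main}.

\begin{Proposition}
For every $k$ there is an isomorphism of Hodge structures
\[ H^k(X'',\Z[1/2])\iso H^k(X',\Z[1/2]). \]
For $k=3$ it preserves the intersection forms.
\end{Proposition}

\begin{proof}
Both threefolds have $H_1=0$ and $H_2=\Z^2$, and on both $H^2(-,\Q)$ is
spanned by divisors.  By universal coefficients and Poincar\'e duality,
their integral cohomology is torsion-free, $H^1=H^5=0$, and the groups
$H^{2j}$ have type $(j,j)$ and ranks $1,2,2,1$.  This settles the case
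$k\neq3$.

Since $H^3$ is all of the odd cohomology, the map $\phi$
of~(\ref{par:coh}) restricts to a Hodge isometry
$H^3(X'',\Q)\ra H^3(X',\Q)$.  This restriction is induced by the part of
$v(P)$ in $H^6(X'\times X'',\Q)$.  The rank and first Chern class of $P$
vanish, because its support has codimension two, and
$c_1(X'\times X'')=0$.  So that part is
\[ \ch_3(P)=\tfrac12\,c_3(P). \]
Hence, in integral bases, $\phi|_{H^3}$ is a matrix with entries in
$\Z[1/2]$.  Its determinant is $\pm1$, because it is an isometry and
both intersection forms are unimodular.  It is therefore invertible over
$\Z[1/2]$.
\end{proof}

\para
We note, although Theorem~\ref{thm:main} does not require it, that there
is no need to invert $2$.  By an argument of Addington, any two derived
equivalent Calabi-Yau threefolds have isomorphic polarized Hodge
structures on $H^3(-,\Z)$ modulo torsion;
see~\cite[Proposition 2.1]{OttRen}.

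\end{document}
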